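\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\CP{{{\mathbb C}P}^2}
\def\CPb{\overline{{\mathbb C}P}{}^2}
\def\SW{\mathrm{SW}}

\title{Simply-connected $4$-manifolds with no essential torus of square zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Freedman proved that every isometry of the intersection form of a closed,
simply-connected $4$-manifold is induced by a homeomorphism \cite{fr}. Gauge
theory soon showed that diffeomorphisms are scarcer. Friedman and Morgan found
algebraic surfaces whose diffeomorphisms induce a subgroup of infinite index
\cite{fm}. Embedded surfaces of small genus turned out to be scarce as well
\cite{km}. How scarce can the two be? For $b^+=1$ there is a well-known
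answer. The exotic manifolds of \cite{ko,fs06} have a Seiberg-Witten basic
class of positive square, whose orthogonal complement is necessarily negative
definite. As a result their diffeomorphisms act on homology through a finite
group, and they contain no essential torus of square zero.

A single class cannot have this effect once $b^+$ and $b^-$ both exceed one.
In that range the familiar simply-connected examples contain many essential
tori, and surgery on these tori is a principal source of exotic smooth
structures; see the surveys \cite{st,fs09}. This raises two questions that, as
far as we know, have not been answered. Must a closed, simply-connected,
smooth $4$-manifold with $b^+>1$ and $b^->1$ contain an essential torus of
square zero? Must its diffeomorphisms induce infinitely many isometries? We
show that the answer to both is no. For every $m\ge1$ and $n\ge16m$, the
manifold $(4m-1)\CP\,\#\,n\CPb$ has infinitely many smooth structures in which
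no essential sphere or torus has non-negative square, and in which the
diffeomorphisms act on homology through a finite group. The reason is that the
basic classes of these structures span a maximal positive definite subspace.

Here are the terms we use. Manifolds and surfaces are smooth and oriented, and
a surface is essential if its homology class is non-zero. Let $Y$ be closed
and simply-connected with $b^+>1$. Its Seiberg-Witten invariant is a finite
sum $\SW_Y=\sum\SW_Y(\kappa)\exp(\kappa)$ over characteristic classes
$\kappa\in H_2(Y;\Z)$. We ignore its overall sign. The classes with non-zero
coefficient are the basic classes, and orientation-preserving diffeomorphisms
permute them. For the $K3$ surface $\SW=1$. If a connected embedded surface of
genus $g\ge1$ represents a class $\alpha\ne0$ with $\alpha^2\ge0$, then every
basic class satisfies the adjunction inequality
\begin{equation}\label{adj}
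2g-2\ge\alpha^2+|\kappa\cdot\alpha|\,.
\end{equation}
These facts may be found in \cite[Section 2.4]{gs}.

Like Auckly, we use knot surgery to produce many smooth structures
\cite{au}. He inserts Levine's knots \cite{le} into the Fintushel-Stern
construction on $K3$ \cite{fs98}, follows the section and the vanishing cycles
through the surgery, and reads the smooth type from the Alexander polynomial.
We also use the surgery in order to find spheres. Knot surgery on a torus
$T$ creates basic classes in the null direction $T$ without increasing $b^+$.
For a twist knot it also creates an embedded sphere of square $-4$ meeting $T$
once. Rationally blowing down this sphere destroys the torus and turns the
null direction into a positive one. The task is then to do this in $b^+$
independent directions at once. Section \ref{man} builds manifolds with enough
disjoint tori, section \ref{sph} finds the spheres, and section \ref{cls}
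blows them down and draws the conclusions.

Several ingredients come from earlier work. Gompf and Mrowka found three
disjoint nuclei in $K3$ and operated on all three \cite{gm}. The basic classes
obtained that way span an isotropic subspace, and the tori survive. Fintushel
and Stern combined twist knots with rational blowdown in \cite{fs06}, where
two parallel vanishing cycles turn the section into an immersed sphere. Our
embedded sphere comes from their argument with a third vanishing cycle added.
Stipsicz and Szab\'o applied their technique to $K3$ in order to make $b^-$
small \cite{ss}, working with the fibers of a single elliptic fibration.

\section{The manifolds}\label{man}
Give $T^3=\R^3/\Z^3$ coordinates $x,y,z$. We call a translate of a coordinate
circle a \emph{straight} circle, and speak of $x$-circles, $y$-circles and
$z$-circles. A straight circle is always framed by a constant normal vector.
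In a $4$-manifold with boundary $T^3$, a \emph{vanishing disk} is a properly
embedded disk that has straight boundary and has self-intersection $-1$
relative to this framing.

\begin{defn}
A marked torus in a closed $4$-manifold consists of a torus $T$ with a product
neighborhood $\nu T=S^1\times S^1\times D^2$, an embedded sphere $S$ meeting
$\nu T$ in a single disk $\mathrm{pt}\times D^2$, and some vanishing disks in
the exterior of $\nu T$, each with boundary parallel to one of the two $S^1$
factors. The sphere and the disks must be pairwise disjoint. The type is
$(s;p,q)$ if $S\cdot S=-s$ and there are $p$ disks in one direction and $q$ in
the other. Two marked tori are disjoint if no part of one meets any part of
the other.
\end{defn}

The disks will come from the rational elliptic surface. Let $t_a$ and $t_b$ be
the right-handed Dehn twists about the coordinate circles $a$ and $b$ of
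$T^2$. The mapping class group of a torus with one marked point is
$SL_2(\Z)$, and in this group $t_a^3t_b$ has trace $-1$. Hence
$(t_a^3t_b)^3=1$. This relation describes an elliptic Lefschetz fibration over
$S^2$ with twelve nodal fibers and a section. The total space is $E(1)$ and
the section has square $-1$; see \cite[Chapter 8]{gs}. Let $N$ be the exterior
of a regular fiber, so $\partial N=T^2\times S^1$. The twelve thimbles are
disjoint vanishing disks in $N$. They lie over disjoint arcs ending at
distinct points of the base circle, and in cyclic order their boundaries have
the directions
\[
aaab\,aaab\,aaab\,.
\]
What remains of the section is a thirteenth vanishing disk. It misses the
others, and its boundary runs in the direction of the base circle.

Any block of consecutive thimbles can be diverted to a fiber. Pick a point of
the base near the boundary, and bend the ends of the arcs in the block so that
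they run to this point. The thimbles in the block become vanishing disks for
the fiber over the point. That fiber meets the section once and misses the
remaining thimbles.

Next we explain how marked tori appear in a neck. Join manifolds $M$ and $M'$
with boundary $T^3$ by a copy of $T^3\times[0,4]$, with $M$ at level $0$.
Suppose that each side contains a triple of properly embedded disks, bounded
by an $x$-circle, a $y$-circle and a $z$-circle. Suppose also that $M$ has
some extra vanishing disks on $y$-circles, that $M'$ has some extra vanishing
disks on $z$-circles, and that all of these disks are disjoint.

Three disjoint straight circles, one in each direction, are specified by an
ordered pair of distinct points on each coordinate circle. An isotopy of the
form $(f_t(x),g_t(y),h_t(z))$ in a thin collar therefore makes the boundaries
of the two triples agree, and it keeps every circle straight. The triples now
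join through the neck to form three disjoint spheres $S_x$, $S_y$ and $S_z$.
The square of each is the sum of the relative self-intersections of its two
disks. For generic constants $x_0,y_0,z_0$ set
\[
T_z=\{z=z_0\}\times\{1\},\qquad T_x=\{x=x_0\}\times\{2\},\qquad
T_y=\{y=y_0\}\times\{3\}\,.
\]
Each torus meets the sphere with the same subscript once and misses the other
two.

To lead the extra disks of $M$ to these tori, project $T^3$ to the
$(x,z)$-torus. The $x$-circle and $z$-circle of the triple project to two
circles whose complement is an open square. The $y$-circles project to points
of this square. An isotopy supported in the square can fix the point belonging
to $S_y$ and move the other points wherever we like. Perform it in a collar,
and then continue each extra disk into the neck by a cylinder. If its point
lies on the line $z=z_0$, the disk ends on $\partial\nu T_z$. If its point
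lies on the line $x=x_0$, away from $z=z_0$, the disk passes level $1$ and
ends on $\partial\nu T_x$. In the same way each extra disk of $M'$ may be led
to either $T_y$ or $T_x$. Disks from the two sides stop on opposite sides of
level $2$, so we obtain three disjoint marked tori.

Apply this first to two copies of $N$. In the left copy divert the block
$aabaaa$ to a fiber $P$, which leaves four $a$ thimbles and two $b$ thimbles.
In the right copy divert the block $aaabaaa$ to a fiber $P'$, which leaves
three $a$ thimbles and two $b$ thimbles. Identify the directions
$(a,b,\text{base})$ with $(y,x,z)$ on the left and with $(z,x,y)$ on the
right, choosing signs so that the orientations match. Every
orientation-preserving diffeomorphism of $\partial N$ extends over $N$
\cite[Theorem 8.3.11]{gs}. The union is thus diffeomorphic to the usual fiber
sum of two copies of $E(1)$, which is $K3$.

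On each side let the triple consist of one $a$ thimble, one $b$ thimble and
the section. Lead the three remaining $a$ thimbles on the left, and one of
those on the right, to $T_x$. Discard $T_y$ and $T_z$. The sphere $S_z$
contains the left section and $S_y$ contains the right section. So $K3$
contains three disjoint marked tori, namely
\[
(P,S_z)\text{ of type }(2;5,1),\quad
(T_x,S_x)\text{ of type }(2;3,1),\quad
(P',S_y)\text{ of type }(2;6,1).
\]

To increase $b^+$, take $m$ copies of $K3$ in a row and form the fiber sum of
each copy with the next, removing $\nu P'$ from the first and $\nu P$ from the
second. Call the result $Z_m$. In each new neck let $x$ be the normal circle
on both sides. Arrange that the six parallel disks of $P'$ have direction $y$
and that the five parallel disks of $P$ have direction $z$. Each side then has
a triple, made of its punctured sphere and one vanishing disk in each of the
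other two directions. There are five extra disks on the left and four on the
right. Lead four of the left disks to $T_z$, the fifth to $T_x$, and the four
right disks to $T_y$. The two old marked tori are replaced by three new ones.
The tori $T_y$ and $T_z$ have type $(2;4,0)$. The torus $T_x$ is parallel to
$P$ and $P'$ and has type $(4;1,0)$.

Altogether $Z_m$ contains $4m-1$ disjoint marked tori
$(T_1,S_1),\dots,(T_{4m-1},S_{4m-1})$. Number them so that the last $m-1$ have
type $(4;1,0)$. Each of the first $3m$ has a sphere of square $-2$, three
parallel vanishing disks, and at least one more vanishing disk. A marked torus
in a simply-connected manifold has simply-connected complement, because its
sphere kills the meridian. By induction $Z_m$ is simply-connected. It has
$\chi=24m$ and $\sigma=-16m$, so
\[
b^+(Z_m)=4m-1,\qquad b^-(Z_m)=20m-1\,.
\]

Write $t_i=\exp(T_i)$. We claim that
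\begin{equation}\label{swz}
\SW_{Z_m}=\prod_{i>3m}(t_i-t_i^{-1})^2\,.
\end{equation}
Consider the fiber sum of two simply-connected manifolds with $b^+>1$ along
tori with simply-connected complements. The gluing theorem of \cite{mms,ta}
says that its invariant is the product of the two invariants and
$(t-t^{-1})^2$, where $t$ is the exponential of the common torus, once classes
that differ by rim tori are identified. In our neck the rim tori are $T_y$ and
$T_z$. Smoothing $T_y\cup S_y$ gives an essential torus of square zero, and
$T_y$ is another. By \eqref{adj} every basic class is orthogonal to both, and
hence to $S_y$. The same holds for $S_z$. Among classes that differ by rim
tori exactly one is orthogonal to $S_y$ and $S_z$, so the identification loses
nothing. Since $T_x$ and the marked tori from earlier necks miss these two
spheres, \eqref{swz} follows by induction on $m$.

We now need knots. Let $F$ be the genus one surface in $S^3$ made by plumbing
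two unknotted annuli, one with $-1$ full twist and one with $c$ full twists.
Its boundary is a twist knot $K(c)$. The Seifert matrix is
$\left(\begin{smallmatrix}-1&1\\0&c\end{smallmatrix}\right)$, so up to sign
\[
\Delta_{K(c)}(t)=ct-(1+2c)+ct^{-1}\,.
\]
These are the polynomials with one parameter in Levine's family \cite{le,au}.
Write $C_K$ for the exterior of a knot $K$. Knot surgery on a torus
$T\subset Y$ replaces $\nu T$ by $S^1\times C_K$, with the longitude of $K$
glued to $\partial D^2$. Suppose that $b^+(Y)>1$ and that $Y$ and $Y-T$ are
simply-connected. The theorem of Fintushel and Stern states that the new
manifold is simply-connected, has naturally the same intersection form, and
has invariant $\SW_Y\cdot\Delta_K(\exp(2T))$. See \cite{fs98}, and
\cite{fi,fs09} for the version that does not assume a cusp neighborhood.

Fix non-zero integers $c_1,\dots,c_{3m}$. For each $i\le3m$ perform knot
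surgery on $T_i$ with $K(c_i)$, gluing the meridian of the knot to the
direction of the three parallel vanishing disks. Call the result $Y$. Each
surgery leaves the other marked tori intact, so the theorem applies at every
step. From now on $T_i$ denotes the class of a parallel torus in
$\partial\nu T_i$. We have
\begin{equation}\label{swy}
\SW_Y=\prod_{i\le3m}\bigl(c_it_i^2-(1+2c_i)+c_it_i^{-2}\bigr)
\prod_{i>3m}\bigl(t_i^2-2+t_i^{-2}\bigr)\,.
\end{equation}

\section{Spheres}\label{sph}
The last $m-1$ marked tori already come with spheres of square $-4$. In this
section we produce such a sphere for each of the others. Fix one of them and
drop the subscript. Let $\theta_1,\theta_2,\theta_3$ be the three parallel
vanishing disks and let $\theta_4$ be one more. Use coordinates $(u,v,w)$ on
$\partial\nu T$, where $u$ is the $S^1$ factor of $S^1\times C_K$, $v$ is the
meridian of $K$ and $w$ is the longitude. We may assume that $S$ meets
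$\partial\nu T$ in a $w$-circle at level $u=0$, and that $\partial\theta_4$
lies in the torus $w=0$.

The boundaries of $\theta_1,\theta_2,\theta_3$ are $v$-circles, so they
project to points of the $(u,w)$-torus. The circle on $S$ projects to the
circle $u=0$. The boundary of $\theta_4$ projects either to the circle $w=0$
or to one point of it. The complement of these projections is connected. An
isotopy in a collar outside $\nu T$ can therefore put
$\partial\theta_1,\partial\theta_2,\partial\theta_3$ on any three distinct
$v$-circles with $u\ne0$ and $w\ne0$, without disturbing $S$ or $\theta_4$.

The surgery removes a disk from $S$. Replace that disk by the Seifert surface
$\{0\}\times F$ to get an embedded torus $S'$. The vector field $\partial_u$
is normal to $\{0\}\times F$, and it extends the same boundary framing as the
product framing of the removed disk. Thus $S'\cdot S'=-2$. Our plan is to cut
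$S'$ along a curve and to cap the two sides with $\theta_2$ and $\theta_3$.

Let $\Gamma\subset F$ be the core of the annulus with $-1$ twist. It does not
separate $F$. The two plumbed annuli lie in complementary balls. Push $\Gamma$
off $F$ into the ball that contains its own annulus. That annulus is a Hopf
band, so the push-off is isotopic within the ball to a small loop around the
band. Such a loop bounds a disk meeting $K$ in exactly two points. It follows
that $\Gamma$ is one boundary component of an embedded pair of pants
$\Pi\subset C_K$ whose other boundary components are meridians $\mu$ and
$\mu'$. We take both meridians to have $w\ne0$. The framing that $\Pi$ gives
$\Gamma$ is the zero framing in $S^3$, so it differs by one twist from the
framing given by $F$.

Choose a small $\delta\ne0$, let $I$ be the interval between $0$ and $\delta$,
and smooth the corner of
\[
Q=(I\times\Gamma)\cup(\{\delta\}\times\Pi)\subset S^1\times C_K\,.
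\]
This pair of pants meets $S'$ only in $\{0\}\times\Gamma$. Frame its boundary
by a vector field tangent to $F$ along $\{0\}\times\Gamma$, and by constant
vectors along the two meridians. Let $e(Q)$ be the Euler number of the normal
bundle of $Q$ relative to this framing. The unit normal to $\Pi$ in $C_K$,
continued as a product along $I\times\Gamma$, is a nowhere zero normal field
on $Q$. It is constant along the meridians, and along $\Gamma$ it differs from
the chosen framing by one twist. Hence $e(Q)=\pm1$. The reflection
$u\mapsto-u$ reverses the orientation of $S^1\times C_K$, preserves the
boundary framings, and replaces $\delta$ by $-\delta$. We may therefore choose
the sign of $\delta$ so that $e(Q)=+1$.

Move $\partial\theta_1$ to $\{\delta\}\times\mu$ and set $A=Q\cup\theta_1$.
This is an embedded annulus running from $\Gamma\subset S'$ to the straight
circle $\mu_2=\{\delta\}\times\mu'$. Its relative Euler number is $1-1=0$, so
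the boundary framing extends to a nowhere zero normal field. Pushing $A$ a
short way along this field gives a disjoint annulus $A'$. It runs from a curve
$\Gamma'\subset F$ parallel to $\Gamma$ to a straight circle $\mu_3$ next to
$\mu_2$. The interiors of $A$ and $A'$ miss $S'$. Outside of the knot surgery
region they lie in a thin neighborhood of $\theta_1$.

Now move $\partial\theta_2$ to $\mu_2$ and $\partial\theta_3$ to $\mu_3$,
staying clear of that neighborhood. Remove from $S'$ the thin annulus between
$\Gamma$ and $\Gamma'$, and glue in the disjoint disks $A\cup\theta_2$ and
$A'\cup\theta_3$. Because $\Gamma$ does not separate the torus $S'$, smoothing
the corners produces an embedded sphere $\Sigma$.

To find its square, join $\theta_2$ to $\theta_3$ by the thin annulus in
$\partial\nu T$ between $\mu_2$ and $\mu_3$. The result is a sphere $R$ with
$R\cdot R=-2$, and $R$ is disjoint from $S'$. The region swept out between $A$
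and $A'$ is a $3$-chain showing that $[\Sigma]=[S']\pm[R]$. Consequently
\[
\Sigma\cdot\Sigma=S'\cdot S'+R\cdot R=-4\,.
\]
Finally, $\Sigma$ crosses $\partial\nu T$ only along the original $w$-circle
and along curves close to $\{\delta\}\times\mu$ and $\{\delta\}\times\mu'$.
Only the first of these meets the torus $w=0$, and it does so once. We have
proved the following.

\begin{thm}\label{three}
Suppose that a marked torus has a sphere $S$ of square $-2$, three parallel
vanishing disks, and a fourth vanishing disk $\theta_4$. Perform knot surgery
with $K(c)$, gluing the meridian to the direction of the three parallel disks.
Then any neighborhood of the union of $S^1\times C_K$, the remainder of $S$
and the three disks contains an embedded sphere $\Sigma$ of square $-4$. This
sphere misses $\theta_4$, and it meets the parallel torus containing
$\partial\theta_4$ transversely in one point.
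\end{thm}

\section{The basic classes}\label{cls}
Let $k=4m-1$. For $i\le3m$ let $\Sigma_i\subset Y$ be the sphere from theorem
\ref{three}, and for $i>3m$ let $\Sigma_i=S_i$. The marked tori were disjoint,
so these are $k$ disjoint spheres. With suitable orientations
\begin{equation}\label{int}
T_i\cdot T_j=0,\qquad T_i\cdot\Sigma_j=\delta_{ij},\qquad
\Sigma_i\cdot\Sigma_j=-4\delta_{ij}\,.
\end{equation}

Let $W$ be the exterior of all the spheres. As $Y$ is simply-connected,
$\pi_1(W)$ is normally generated by their meridians. For each $i$ there is a
vanishing disk that misses every sphere, namely $\theta_4$ when $i\le3m$ and
the only vanishing disk when $i>3m$. Its boundary is a non-separating curve on
a parallel copy of $T_i$, and this copy meets $\Sigma_i$ once and misses the
other spheres. The meridian of $\Sigma_i$ is the boundary of the resulting
punctured torus. It is thus the commutator of two loops in $W$, one of which
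bounds a disk in $W$. Every meridian is trivial, so $W$ is simply-connected.

The rational blowdown of a sphere $\Sigma$ of square $-4$ replaces its
neighborhood by a rational homology ball $B$ for which
$\pi_1(\partial B)\to\pi_1(B)$ is onto. The rational second homology of the
new manifold, with its intersection form, is the orthogonal complement of
$\Sigma$. We use the following case of the blowdown theorem of Fintushel and
Stern \cite[Section 8]{fs97}. Suppose that the original manifold has $b^+>1$,
that $\Sigma$ has simply-connected complement, and that every basic class
satisfies $\kappa^2=2\chi+3\sigma$ and $|\kappa\cdot\Sigma|\le2$. Then the
basic classes of the blowdown are the orthogonal projections of those $\kappa$
with $|\kappa\cdot\Sigma|=2$, and corresponding classes have the same
coefficient.

Let $X=X(c_1,\dots,c_{3m})$ be the result of blowing down all $k$ spheres.
Since $W$ is simply-connected, so are $X$ and the sphere complements at each
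intermediate stage. The Betti numbers are $b^+(X)=k$ and $b^-(X)=16m$. By
\eqref{int} the projection of $2T_i$ is
\[
h_i=2T_i+\tfrac12\Sigma_i\,,\qquad\text{and}\qquad h_i\cdot h_j=\delta_{ij}\,.
\]
The $T_i$ are linearly independent, so \eqref{swy} shows that the basic
classes of $Y$ are the sums $\sum2\epsilon_iT_i$ with
$\epsilon_i\in\{-1,0,1\}$. They have square $0=2\chi(Y)+3\sigma(Y)$ and pair
with $\Sigma_i$ to give $2\epsilon_i$. Blowing down $\Sigma_i$ discards the
classes with $\epsilon_i=0$ and replaces $2T_i$ by $h_i$ in the rest. This
raises both $\kappa^2$ and $2\chi+3\sigma$ by one and does not change the
pairings with the other spheres. Hence the blowdown theorem applies $k$ times
in succession.

The classes that survive are the sums $\sum\pm h_i$, and each has coefficient
$c_1\cdots c_{3m}$. Two of them differ by $2h_i$. Any two characteristic
classes are congruent mod $2$, so $h_i$ is integral. The intersection form is
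therefore odd and indefinite, and Freedman's classification \cite{fr}
identifies the topological manifold.

\begin{thm}\label{basic}
The manifold $X(c_1,\dots,c_{3m})$ is homeomorphic to
$(4m-1)\CP\,\#\,16m\CPb$. It has orthonormal integral classes
$h_1,\dots,h_{4m-1}$ such that
\[
\SW_X=c_1\cdots c_{3m}\prod_{i=1}^{4m-1}\bigl(\exp(h_i)+\exp(-h_i)\bigr)\,.
\]
In particular its basic classes span a maximal positive definite subspace of
$H_2(X;\Q)$.
\end{thm}

Now let $X'$ be $X$ blown up $n-16m\ge0$ times. By the blow-up formula
\cite[Section 2.4]{gs}, its basic classes are the sums
$\sum\pm h_i+\sum\pm E_j$, where the $E_j$ are the exceptional classes. All of
them have coefficient $\pm c_1\cdots c_{3m}$, so different values of
$|c_1\cdots c_{3m}|$ give different smooth manifolds. The $h_i$ span a
unimodular sublattice of rank $b^+$. Thus there is an orthogonal splitting
\[
H_2(X';\Z)=\Z h_1\oplus\dots\oplus\Z h_k\oplus L
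\]
in which $L$ is negative definite.

Consider a class $\alpha\ne0$ with $\alpha^2\ge0$, and write
$\alpha=\sum a_ih_i+\lambda$ with $\lambda\in L$. Then
\begin{equation}\label{cone}
0\le-\lambda^2\le\sum a_i^2\,.
\end{equation}
If every $a_i$ vanished we would have $\lambda=0$, so some $a_i$ is non-zero.
Suppose that $\alpha$ is represented by a connected embedded surface of genus
$g\ge1$. Choose the signs in a basic class so that every term pairs
non-negatively with $\alpha$. Inequality \eqref{adj} gives
\[
2g-2\ge\alpha^2+\sum|a_i|>0\,.
\]
This rules out tori. It rules out spheres too, since adding a trivial handle
to a sphere gives a torus in the same class. For a fixed $g$ the inequality
bounds the $a_i$, and then \eqref{cone} leaves only finitely many choices of
$\lambda$.

Next consider the group $G$ of automorphisms of $H_2(X';\Z)$ induced by
diffeomorphisms. The signature is non-zero, so every diffeomorphism preserves
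orientation, and $G$ permutes the finite set of basic classes. The subgroup
that fixes each basic class has finite index. It fixes each $h_i$, so it acts
faithfully by isometries on the definite lattice $L$. That makes the subgroup
finite, and so $G$ is finite. This establishes our main result.

\begin{thm}\label{main}
For every $m\ge1$ and $n\ge16m$ there are infinitely many pairwise
non-diffeomorphic smooth manifolds homeomorphic to $(4m-1)\CP\,\#\,n\CPb$ with
the following properties.
\begin{enumerate}
\item No essential embedded sphere or torus has non-negative square.
\item For each $g$, only finitely many classes of non-negative square are
represented by connected embedded surfaces of genus at most $g$.
\item The diffeomorphisms induce a finite group of automorphisms of $H_2$.
\end{enumerate}
\end{thm}

The standard smooth structures on these manifolds lie at the opposite extreme.
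They contain essential spheres of square zero, and they are covered by a
theorem of Wall \cite{wa}.

\begin{thm}[Wall]
Let $M$ be a closed, simply-connected, smooth $4$-manifold with indefinite
intersection form. Then every isometry of the intersection form of
$M\#(S^2\times S^2)$ is induced by a diffeomorphism.
\end{thm}

Theorem \ref{main} also limits the ways in which smooth structures can be
related. Baykur and Sunukjian proved that homeomorphic, closed,
simply-connected $4$-manifolds are joined by a sequence of logarithmic
transforms on tori \cite{bs}. Any such sequence that begins at one of our
manifolds must begin with a null-homologous torus. So null-homologous tori
cannot be avoided, even for arbitrarily large $b^+$.

Some cases remain open here. Our examples are not spin, they all have
$b^+\equiv3\pmod4$, and we have not shown that any of them is symplectic. The
natural candidates for symplectic examples are those with every $c_i=\pm1$,
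since the knots are then fibered.

It would be more striking to have an example in which every diffeomorphism
acts trivially on homology. The basic classes of $X$ cannot detect this. They
are orthogonal to $L$, so every isometry of $L$ preserves the Seiberg-Witten
invariant. One would need either a construction with a much less symmetric
orthogonal complement, or an invariant that sees inside it.

\end{document}
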